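# Hook formulas for Bessel and Lommel ratios, and a proof of the finite Kishore conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aval, Boussicault, Bouvel and Silimbani proved a hook formula for non-ambiguous trees and showed that the complete ones are counted by $-\log J_0$. We extend both results to Bessel functions of every order. We then prove a hook formula for every finite (Lommel) truncation of $J_{\nu+1}/J_\nu$, and we prove the finite Kishore conjecture of Kim and Stanton. We also give a $q$-analogue, which explains why Bessel functions count both non-ambiguous trees and parallelogram polyominoes.

## 1. Introduction

### 1.1. Known results

Let $T$ be a binary tree with $L$ left edges and $R$ right edges. A *non-ambiguous tree* (NAT) of shape $T$ numbers the left children $1,\dots,L$ and the right children $1,\dots,R$, each numbering increasing from ancestors to descendants. A vertex $v$ is drawn at $(X(v),Y(v))$. Here $X(v)$ is the number of the last left child on the path from the root to $v$, or $0$ if there is none, and $Y(v)$ is defined in the same way from right children. By [ABBS, §3.2], this is equivalent to the original definition.

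For a left (right) edge $e$, let $n_e$ be the number of left (right) edges weakly below $e$. Let $b_n$ be the number of complete NATs with $n$ internal vertices. The hook formula and the Bessel identity of [ABBS] are
$$
NA(T)=\frac{L!\,R!}{\prod_e n_e},\qquad
-\log J_0(z)=\sum_{n\ge0}b_n\frac{(z/2)^{2n+2}}{(n+1)!^2}. \tag{1}
$$
That paper asks for an extension to $J_k$. It also asks why Bessel functions count parallelogram polyominoes as well [BV, DF]. Later work on NATs gave $q$-hook formulas and higher-dimensional versions [ABDHL], and an interpretation by heaps [J].

Write $J_{\nu+1}(z)/J_\nu(z)=\sum_nF_n(\nu)(z/2)^{2n+1}$. Together, the formulas (1) give the case $\nu=0$ of
$$
F_n(\nu)=\sum_T\prod_{v\in T}\frac1{\nu+h_v}. \tag{2}
$$
The sum is over complete binary trees with $n+1$ leaves, and $h_v$ is the number of leaves weakly below $v$.

For general $\nu$, (2) is the classical quadratic recurrence for $F_n$, iterated. It yields Kishore's theorem [K]: the product
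$$F_n\prod_{k=0}^n(\nu+k+1)^{\lfloor (n+1)/(k+1)\rfloor}$$
is a polynomial in $\nu$ with nonnegative integer coefficients. Lalanne [L] and Kim and Stanton [KS1] proved $q$-analogues.

The Lommel polynomials are defined by $R_{-1,\nu}=0$, $R_{0,\nu}=1$ and $R_{m+1,\nu}=\frac{2(m+\nu)}zR_{m,\nu}-R_{m-1,\nu}$. Put
$$
\frac{R_{m,\nu+2}(z)}{R_{m+1,\nu+1}(z)}=\sum_{n\ge0}F_{n,m}(\nu)\,(z/2)^{2n+1}.
$$
These ratios are the convergents of the continued fraction for $J_{\nu+1}/J_\nu$, and $F_{n,m}=F_n$ for $m\ge n$. Define
$$
f(m,n,k)=\begin{cases}\max\left(\left\lfloor\frac{n+1}{k+1}\right\rfloor,\left\lfloor\frac{n+m-2k+1}{m-k+1}\right\rfloor\right)&k\ne m/2,\\[2pt] 1&k=m/2.\end{cases}
$$
Kim and Stanton [KS2, Conjecture 8.2] conjectured that
$$
\mathcal N_{n,m}=F_{n,m}\prod_{k=0}^m(\nu+k+1)^{f(m,n,k)}
$$
is a polynomial in $\nu$ with nonnegative integer coefficients. Kishore's theorem covers $m\ge n$. To my knowledge, the general conjecture was open.

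### 1.2. New results

Let $m\ge1$, and let $B(n,m)$ be the set of intervals $[i,j]\subseteq\{0,\dots,n\}$ with at most $m+1$ elements. Regard $[i,j]$ as an edge of a bipartite graph, joining "row $i$" to "column $j$". Put $g_*(i,j)=(j-i)^2+2^{-r}$, where $r\ge1$ is the lexicographic rank of $(i,j)$.

Let $\mathcal T(n,m)$ be the set of spanning trees $T$ with the following property. For every edge $e\notin T$, the path $e_1,\dots,e_{2l+1}$ in $T$ joining the ends of $e$ satisfies
$$g_*(e_1)-g_*(e_2)+\dots+g_*(e_{2l+1})>g_*(e).$$
Finally, put
$$
\mu_k=\min(k,m-k)+1,\qquad d_k=\max\left(0,\left\lceil\frac{n+1-k}{\mu_k}\right\rceil\right).
$$

**Theorem 1 (finite hook formula).** *For all $n\ge0$ and $m\ge1$,*
$$
F_{n,m}(\nu)=\sum_{T\in\mathcal T(n,m)}\ \prod_{I\in T}\frac1{\nu+|I|}.
$$
*Each $T$ has at most $d_k$ intervals of size $k+1$. For $m\ge n$, the members of $\mathcal T(n,m)$ are the complete binary trees, each vertex being recorded by its set of leaves, and the formula is (2).*

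**Theorem 2 (the Kim–Stanton conjecture).** *For all $n,m\ge0$, $\mathcal N_{n,m}$ is a polynomial in $\nu+1$, and hence in $\nu$, with nonnegative integer coefficients. If $k\neq m/2$, $n\ge k$ and $\mu_k\mid n-k$, then the exponent $f(m,n,k)$ cannot be lowered.*

For example, with $a=\nu+1$,
$$
F_{5,4}=\frac{41a^3+242a^2+480a+288}{a^6(a+1)^3(a+2)(a+3)^2(a+4)^2}.
$$

The next two results are more elementary and address the two questions of [ABBS]. For a NAT $A$, let $\lambda_i$ count the left edges $u\to v$ with $X(u)<i\le X(v)$. Define $\lambda'_j$ in the same way from right edges and $Y$. Put
$$
\operatorname{wt}_\nu(A)=\prod_{i=1}^L\frac{L+1-i}{L+1-i+\nu\lambda_i}\ \prod_{j=1}^R\frac{R+1-j}{R+1-j+\nu\lambda'_j}.
$$
Let $b_n(\nu)$ be the total weight of the complete NATs with $n$ internal vertices.

**Theorem 3.** *For every binary tree $T$,*
$$
\sum_{A\text{ of shape }T}\operatorname{wt}_\nu(A)=\frac{L!\,R!}{\prod_e(\nu+n_e)}.
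$$
*Moreover,*
$$
-\log\bigl(\Gamma(\nu+1)(2/z)^\nu J_\nu(z)\bigr)=\sum_{n\ge0}\frac{b_n(\nu)\,(z/2)^{2n+2}}{n!\,(n+1)!\,(n+1+\nu)}.
$$

At $\nu=0$ all weights equal $1$, and we recover (1).

For $n,m\ge1$, let $G_{n,m}(y,q)=\sum y^{\rm height}q^{\rm area}$. The sum is over parallelogram polyominoes with $n+1$ columns and at most $m+1$ cells in each row.

**Theorem 4.** *(a) There are subsets $S(T)\subseteq T$ such that*
$$
G_{n,m}(y,q)=\sum_{T\in\mathcal T(n,m)}\frac{\prod_{I\in S(T)}yq^{|I|}}{\prod_{I\in T}(1-yq^{|I|})}.
$$
*Consequently, with $[x]=(1-q^x)/(1-q)$, the expression*
$$(1-q)^{2n+1}\,G_{n,m}(q^\nu,q)\prod_{k=0}^m[\nu+k+1]^{d_k}$$
*is a polynomial in $q$, $q^\nu$ and $[\nu]$ with nonnegative integer coefficients.*

*(b) Outside a set that is negligible as $q\to1$, the parallelogram polyominoes with $n+1$ columns map onto the complete NATs with $n$ internal vertices. With $\gamma(u)=u/(1-u)$, the fibre of $A$ has generating function*
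$$
\gamma(yq^{n+1})\prod_{i=1}^n\gamma(y^{\lambda_i}q^{n+1-i})\,\gamma(y^{\lambda'_i}q^{n+1-i}).
$$

At $y=1$ all $b_n$ fibres have the same generating function. This explains the double appearance of Bessel functions. For $m\ge n$, the positivity in (a) is the known $q$-Kishore theorem up to a monomial factor. The new case is $m<n$.

The proofs use subdivisions of root cones. The noncrossing and nonnesting triangulations go back to [GGP]; see also [P]. Evaluating rational functions through such cones is the method of [BFLR, M]. We apply it to a band-shaped graph, choosing subdivisions that minimise the orders of the poles.

## 2. Root cones

A *board* $B$ is a finite set of cells $(i,j)\in\mathbb Z^2$, viewed as a bipartite graph on its rows and columns. Its rank $\operatorname{rk}B$ is the size of a maximal forest. Let $C(B)$ be the cone generated by the vectors $v_{ij}=\mathbf e_i+\mathbf e'_j$.

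Give the cell $(i,j)$ the weight $w=c+j-i$, with $c$ large. There is a linear form $\ell$ with $\ell(v_{ij})=w(i,j)$. Define
$$Z(B)=\int_{C(B)}e^{-\ell},$$
with measure normalised by the lattice generated by the $v_{ij}$.

Every maximal forest is a basis of this lattice, since each other generator is an alternating sum along a path of the forest. Hence:

**(Z1)** If $B$ is a forest, then $Z(B)=\prod_{e\in B}1/w(e)$.

**(Z2)** If $B$ is partitioned into boards $B_r$ and every cycle lies in a single $B_r$, then $Z(B)=\prod_r Z(B_r)$.

A function on cells is *exact* if it has the form $\varphi_i+\psi_j$. Let $B$ be connected and let $g:B\to\mathbb R$. A *$g$-slack* is a function $s\ge0$ such that $s+g$ is exact and the zero set of $s$ is connected and spanning. A slack is determined by its zero set.

**(Z3)** The cones $C(H)$, where $H$ runs over the zero sets of the $g$-slacks, cover $C(B)$ and have disjoint interiors. Thus $Z(B)=\sum_H Z(H)$.

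This is the regular subdivision defined by $g$ [DRS, Ch. 2]. Indeed, the slacks are the vertices of the polyhedron $\{\varphi_i+\psi_j\ge g(i,j)\}$ modulo its line, and the $C(H)$ are their normal cones.

Suppose that no cycle has alternating $g$-sum zero. Then each $H$ is a spanning tree, which we call a *$g$-tree*. It follows that, for any board, $Z(B)$ is a sum of products of $\operatorname{rk}B$ factors $1/w$. We regard it as a rational function of $c$. Transposing the cells gives:

**(Z4)** $Z(B^{\mathsf T})(c)=(-1)^{\operatorname{rk}B}Z(B)(-c)$.

Finally, suppose $i<i'$, $j<j'$, and all four corners of the rectangle lie in $B$. Put
$$\square g=g(i,j')+g(i',j)-g(i,j)-g(i',j').$$
A $g$-slack satisfies $\square s=-\square g$, so:

**(Z5)** If a $g$-slack vanishes at $(i,j)$ and $(i',j')$, then $\square g\le0$. If moreover $\square g=0$, it vanishes at the other two corners.

On any board, the function $g_*$ has no cycle with alternating sum zero. It also satisfies $\square g_*>2(i'-i)(j'-j)-1>0$.

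## 3. Proof of Theorem 1

Put $a=\nu+1$ and $a_k=a+k$. The Lommel recurrence gives
$$
\sum_nF_{n,m}t^n=\cfrac1{a_0-\cfrac t{a_1-\cdots-\cfrac t{a_m}}}. \tag{3}
$$
So $F_{n,m}$ is a sum over Dyck paths with $2n$ steps and height at most $m$, in which a vertex at height $k$ has weight $1/a_k$. Equivalently, it is the sum of $\prod 1/(a+j-i)$ over the monotone lattice paths from $(0,0)$ to $(n,n)$ in $B=B(n,m)$. Each such path is a spanning tree of $B$.

We claim that the cones of these paths tile $C(B)$. A point of $C(B)$ is the list of row sums $r_i$ and column sums $s_j$ of a nonnegative matrix $M$ supported on $B$. Choose such an $M$ maximising $\sum ijM_{ij}$. Since $B$ is closed under coordinatewise minimum and maximum, the support of $M$ is a chain. It therefore lies in a path.

A matrix supported on a chain is determined by its row and column sums. Namely, put $R_i=r_0+\dots+r_i$ and $S_j=s_0+\dots+s_j$. Then
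$$
M_{ij}=\text{length of }[R_{i-1},R_i]\cap[S_{j-1},S_j]. \tag{4}
$$
So the path cones have disjoint interiors, and the claim follows. Taking $c=a$, we obtain
$$F_{n,m}=Z(B(n,m)). \tag{5}$$

The $g_*$-trees of $B$ are exactly the members of $\mathcal T(n,m)$. Hence (Z1) and (Z3) give the hook formula.

By (Z5), no such tree contains intervals $[i,j]$ and $[i',j']$ with $i<i'\le j<j'$ and $j'-i\le m$. In particular, the left ends of its intervals of size $k+1$ differ by at least $\mu_k$. These left ends lie in $\{0,\dots,n-k\}$, so there are at most $d_k$ of them.

If $m\ge n$, the $2n+1$ intervals of $T$ are pairwise nested or disjoint. Such a family on $n+1$ points is the family of leaf sets of a complete binary tree. Letting $\nu\to\infty$ shows that $|\mathcal T(n,m)|$ equals the number of paths, which is the Catalan number. So every complete binary tree occurs. ∎

## 4. Proof of Theorem 2

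The two entries of the maximum defining $f$ are $1+\lfloor\frac{n-k}{k+1}\rfloor$ and $1+\lfloor\frac{n-k}{m-k+1}\rfloor$. Hence $f(m,n,k)=d_k$ for $k\ne m/2$.

Theorem 1 therefore proves positivity when $m$ is odd or $n<m/2$. The case $m=0$ is trivial. It remains to treat $m=2N$ with $n\ge N\ge1$, where the exponent of $a+N$ must be reduced to $1$. We will cut each configuration at its central cells and average over reflections of the pieces.

### 4.1. Notation

Subtract $N$ from every column index, so that
$$B=\{(i,j): i\ge0,\ j\le n-N,\ |j-i|\le N\}.$$
Put $c=a+N$ and $b=a+2N$. A cell of *offset* $x=j-i$ has weight $c+x$. Its *span* is the closed interval between $i$ and $j$.

A set of cells of offset $x$ is *spaced* if their rows differ pairwise by at least $\mu(x)=N+1-|x|$. The largest spaced set has $d(x)=d_{N+x}$ cells. With $D=\prod_{0<|x|\le N}(c+x)^{d(x)}$, we must prove
$$
cD\,Z(B)\in\mathbb R_{\ge0}[a]. \tag{6}
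$$
Integrality then follows, because $\mathcal N_{n,m}$ is an integer polynomial divided by a monic integer polynomial.

Let $\mathcal H_d$ be the set of nonnegative combinations of the monomials $a^ib^{d-i}$, and let $\mathcal H=\bigcup_d\mathcal H_d$. This set is closed under products and under sums of elements of equal degree. Also $c+x\in\mathcal H_1$ for $|x|\le N$.

**Lemma 5.** *If $h\in\mathcal H$ vanishes at $c=0$, then $h/c\in\mathbb R_{\ge0}[a]$.*

*Proof.* At $c=0$ we have $a=-N$ and $b=N$. So the coefficients of $a^ib^{d-i}$ with $i$ even have the same sum as those with $i$ odd. Pairing these masses writes $h$ as a nonnegative combination of terms $a^ib^j(a^r+b^r)$ with $r$ odd. Now
$$
\frac{a^r+b^r}{2c}=a^{r-1}+(b-a)\sum_{l=1}^{(r-1)/2}b^{2l-1}a^{r-1-2l},
$$
and $b=a+2N$. ∎

For $0\le p\le n-N$, let $U_p$ be the set of cells whose span contains $p$. It consists of:

- the *centre* $(p,p)$;
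- the *arms*, which are the other cells in row $p$ or column $p$;
- the *straddling* cells $(i,j)$, with $p$ strictly between $i$ and $j$. The arms $(i,p)$ and $(p,j)$ of such a cell lie in $B$.

Let $P$ be a set of indices differing pairwise by more than $N$. The sets $U_p$, $p\in P$, are then disjoint. A cell in none of them is *outside*. Outside cells and arms are called *free*.

A function $h$ on $B$ is *$P$-additive* if, for every $p\in P$,
$$h(p,p)=0\quad\text{and}\quad h(i,j)=h(i,p)+h(p,j)\ \text{ on }U_p.$$
Such a function is determined by its values on the free cells, and these values are arbitrary. It is exact on each $U_p$. Any exact function vanishing at the centres is $P$-additive.

### 4.2. Two successive subdivisions

First apply (Z3) to $g_0(i,j)=|j-i|$. Let $s$ be a $g_0$-slack with zero set $H$, and put $P=\{p:(p,p)\in H\}$.

Suppose that $p\in P$ and that $i,j$ both lie in $(p,p+N]$ or both lie in $[p-N,p)$. Then
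$$
s(i,j)=s(i,p)+s(p,j)+|i-p|+|j-p|-|j-i|>0. \tag{7}
$$
So the elements of $P$ differ by more than $N$. Both $g_0$ and $s$ are $P$-additive.

Fix numbers $\varepsilon_1,\varepsilon_2,\ldots\in(0,\frac12)$ such that $1,\varepsilon_1,\varepsilon_2,\ldots$ are linearly independent over $\mathbb Q$. If there are $u$ free cells, assign $\varepsilon_1,\dots,\varepsilon_u$ to them in each of the $u!$ possible ways. For each assignment, let $g$ be the $P$-additive function equal to $(j-i)^2+\varepsilon$ on the free cells.

Now apply (Z3) to $H$ and $g$. Extend each $g$-slack $s'$ from $H$ to $B$ by keeping $s'+g$ exact. The extension is unique, and it may be negative outside $H$. Let $G=\{e\in H:s'(e)=0\}$.

Let $\Omega$ be the set of all triples $\omega=(s,g,s')$ obtained in this way, and put $\pi(\omega)=1/u!$. Then
$$
Z(B)=\sum_{\omega\in\Omega}\pi(\omega)Z(G). \tag{8}
$$

Fix $\omega$. Let $O$ be the set of outside cells of $G$, let $G_p=G\cap U_p$, and let $P'=\{p\in P:(p,p)\in G\}$. The function $s'$ is $P'$-additive. Since $s\ge0$ everywhere and $s'\ge0$ on $H$, we have:

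$(*)$ For $p\in P'$, a cell straddling $p$ lies in $H$ if and only if both its arms do. The same holds for $G$.

For $x\neq0$, let $e_p(x)$ be the largest size of a spaced set of cells of offset $x$ in $U_p$. Put $\Delta_p=\prod_{x\ne0}(c+x)^{e_p(x)}$.

**Lemma 6.**

*(a) Every cycle of $G$ lies in a single $G_p$. Hence $Z(G)=\prod_{e\in O}w(e)^{-1}\prod_{p\in P}Z(G_p)$.*

*(b) The polynomial $\prod_{e\in O}w(e)\prod_{p\in P}\Delta_p$ divides $D$.*

*(c) $Z(G_p)$ is a sum of terms $\prod_{e\in T}1/w(e)$, where each $T$ is a maximal forest of $G_p$ whose cells of each offset are spaced.*

*Proof.* (a) The function $g$ is exact on $G$, so its alternating sum on a cycle is zero. Every $\varepsilon$ must therefore cancel, and the cycle contains no outside cell.

Suppose the cycle contains $(i,j)\in U_p$. If $i\ne p$, the number $\varepsilon$ assigned to the arm $(i,p)$ occurs exactly in the cells of $U_p$ in row $i$. So the other cell of the cycle in row $i$ also lies in $U_p$. If $i=p$, this is automatic. The same holds for columns, so the cycle stays in $U_p$. Now use (Z2).

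(b) Fix $x\ne0$, and index the cells of offset $x$ by the left ends of their spans. Those in $U_p$ have index in $[p-|x|,p]$. For distinct $p\in P$, these ranges are at distance at least $\mu(x)$. By (7), an outside cell of $H$ has index at least $p+\mu(x)$ or at most $p-|x|-\mu(x)$.

It remains to show that the cells of $O$ of offset $x$ are spaced. Suppose two of them are at distance $\delta$ with $0<\delta<\mu(x)$. The other corners of their square have offsets $x\pm\delta$ and lie in $B$. We have
$$\square g_0=|x+\delta|+|x-\delta|-2|x|\ge0.$$
By (Z5), $\delta\le|x|$ and these corners lie in $H$. Their spans are the union and the intersection of the two original spans, so they are outside cells too. Then $\square g>2\delta^2-1>0$, which contradicts (Z5) applied in $H$.

Thus the cells of $O$ of offset $x$, together with $e_p(x)$ suitable cells from each $U_p$, form a spaced set. Its size is at most $d(x)$.

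(c) Take two cells of $G_p$ of offset $x$ at distance less than $\mu(x)$. Both spans contain $p$, so the other two corners lie in $U_p$. Both $g_0$ and $g$ are exact on $U_p$. Applying (Z5) twice shows that these corners lie in $G_p$. Hence no $g_*$-tree of a component of $G_p$ contains both original cells. Apply (Z3) with $g_*$ to each component. ∎

### 4.3. Separating the pole at a centre

For $p\in P\setminus P'$, put $Y_p=Z(G_p)$. By Lemma 6(c), $\Delta_pY_p\in\mathcal H$.

For a nonzero offset $x$, define $\hat w(x)=xb/N$ if $x>0$, and $\hat w(x)=|x|a/N$ if $x<0$. We also write $\hat w(e)$ for a cell $e$ of offset $x$. Then
$$
c+x=\hat w(x)+\Bigl(1-\frac{|x|}N\Bigr)c. \tag{9}
$$
For $p\in P'$, put
$$
\hat\Delta_p=\prod_{x\ne0}\hat w(x)^{e_p(x)},\qquad
X_p=\frac{\hat\Delta_p}{c\,\Delta_p}\prod_{e\text{ arm in }G_p}\frac1{\hat w(e)},\qquad Y_p=Z(G_p)-X_p.
$$

**Lemma 7.** *For $p\in P'$, the expression $c\Delta_pX_p$ is a positive multiple of a monomial $a^ib^j$ with $i,j\ge0$, and $\Delta_pY_p\in\mathcal H$.*

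*Proof.* By $(*)$, the centre and the arms in $G_p$ form a spanning tree $T_p$ of $G_p$.

Subdivide $G_p$ using the function equal to $-1$ at the centre and $0$ elsewhere. A slack vanishing at the centre is at least $1$ on every straddling cell, so its zero set is $T_p$. Such a slack exists: take $0$ on $T_p$ and $1$ on the straddling cells. The other zero sets avoid the centre, so they contribute no pole at $c=0$. Therefore
$$
cZ(G_p)\big|_{c=0}=\prod_{e\text{ arm in }G_p}\frac1{\operatorname{offset}(e)}=cX_p\big|_{c=0}\ne0. \tag{10}
$$

Let $u^+$ and $u^-$ count the arms in $G_p$ of positive and negative offset. In $U_p$, the cells of positive offset and those of negative offset share only row $p$ and column $p$. So every spanning tree of $G_p$ that contains the centre has exactly $u^+$ cells of positive offset and $u^-$ cells of negative offset.

By Lemma 6(c), $c\Delta_pZ(G_p)$ is a sum, over trees, of products of equally many factors $c+x$. A tree avoiding the centre contributes an element of $c\mathcal H$. For a tree containing the centre, expand each factor by (9). The result is an element of $c\mathcal H$ plus a positive multiple of
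$$a^{E^--u^-}b^{E^+-u^+},\qquad\text{where } E^\pm=\sum_{\pm x>0}e_p(x).$$
This monomial does not depend on the tree. By (10), at least one tree contains the centre, so both exponents are nonnegative.

By definition, $c\Delta_pX_p$ is a positive multiple of the same monomial. By (10), it equals the sum of the monomial terms just found. What remains is $c\Delta_pY_p$, which lies in $c\mathcal H$. ∎

Substituting $Z(G_p)=X_p+Y_p$ into (8) gives
$$
Z(B)=\sum_{\omega\in\Omega}\ \sum_{\Lambda\subseteq P'}\pi(\omega)W(\omega,\Lambda),\qquad
W(\omega,\Lambda)=\prod_{e\in O}\frac1{w(e)}\prod_{p\in P\setminus\Lambda}Y_p\prod_{p\in\Lambda}X_p.
$$
Lemmas 6(b) and 7 give $c^{|\Lambda|}DW\in\mathcal H$. So the terms with $|\Lambda|\le1$ satisfy (6).

### 4.4. Reflections

Fix $\Lambda=\{p_1<\dots<p_k\}$ with $k\ge2$, and put $p_0=-\infty$ and $p_{k+1}=\infty$. Let $B_r$ be the set of cells with span contained in $[p_r,p_{r+1}]$. The boards $B_0,\dots,B_k$ form a chain glued along the centres $(p_r,p_r)$. Every other cell straddles a point of $\Lambda$.

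For $1\le r<k$, the board $B_r$ is invariant under transposition. Define $\tau_r$ on $\Lambda$-additive functions as follows: transpose the values on $B_r$, keep the values on the other boards, and extend additively. The $\tau_r$ are commuting linear involutions.

**Lemma 8.** *Applied to all three components, $\tau_r$ permutes the triples $\omega\in\Omega$ with $\Lambda\subseteq P'$. It preserves $P$, $P'$ and $\pi$. It transposes $G\cap B_r$ and fixes $G\cap B_l$ for $l\ne r$.*

*Proof.* The functions $s$, $g$ and $s'$ are $\Lambda$-additive. The map $\tau_r$ fixes $g_0$ and preserves nonnegativity. It preserves $P$-additivity, since each $U_p$ with $p\in P\setminus\Lambda$ lies in a single $B_l$.

It also preserves exactness, because a $\Lambda$-additive function is exact if and only if it is exact on each $B_l$. Indeed, the potentials on adjacent boards both satisfy $\varphi_p+\psi_p=0$ at their common centre, so they can be shifted to agree there. Additivity then handles the straddling cells.

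Transposition permutes the free cells of $B_r$ and preserves $(j-i)^2$. So $\tau_rg$ comes from another assignment of the $\varepsilon$'s.

Next, $\tau_rs'\ge0$ wherever $\tau_rs=0$. This is clear on each $B_l$, and it follows for straddling cells by passing to their arms. In particular, $(*)$ holds at the points of $\Lambda$ for the new zero sets.

Finally, by $(*)$, deleting the cells that straddle $\Lambda$ does not affect connectivity. So each zero set is connected and spanning if and only if it is so within every $B_l$. This condition is preserved by $\tau_r$. ∎

Write
$$
W(\omega,\Lambda)=c^{-k}\prod_{p\in\Lambda}\frac{\hat\Delta_p}{\Delta_p}\ \prod_{r=0}^kW_r,
$$
where $W_r$ is the product of the following factors:

- $1/w(e)$ for $e\in O\cap B_r$;
- $1/\hat w(e)$ for the arms of $p_r$ and $p_{r+1}$ that lie in $G\cap B_r$;
- $Y_p$ for $p\in P$ with $p_r<p<p_{r+1}$.

Let $1\le r<k$. The map $\tau_r$ changes only $W_r$. It replaces a factor $h(c)$ of either of the first two kinds by $-h(-c)$.

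For a factor of the third kind, $U_p$ is invariant under transposition, so $\Delta_p$ and $\hat\Delta_p$ are even in $c$. If $p\in P'$, then $\operatorname{rk}G_p$ is one more than the number of arms in $G_p$. By (Z4) and the definition of $X_p$, the factor $Y_p(c)$ becomes $(-1)^{\operatorname{rk}G_p}Y_p(-c)$.

By Lemma 6(a), the total exponent of $-1$ is $\operatorname{rk}(G\cap B_r)-2$, since the two centres are omitted. The graph $G\cap B_r$ is connected and has equally many rows and columns, so its rank is odd. Thus $\tau_r$ replaces $W_r(c)$ by $-W_r(-c)$.

By Lemma 8, we may replace each $W(\omega,\Lambda)$ by its average over the group generated by the $\tau_r$:
$$
\overline W=c^{-k}\prod_{p\in\Lambda}\frac{\hat\Delta_p}{\Delta_p}\cdot W_0W_k\prod_{r=1}^{k-1}\frac{W_r(c)-W_r(-c)}2. \tag{11}
$$

Let $D_r$ be the product of the polynomials $w(e)$, $\hat w(e)$ and $\Delta_p$ that correspond to the factors of $W_r$. Then $D_rW_r\in\mathcal H$, and $D_r$ is nonzero at $c=0$. For $1\le r<k$, let $M_r$ be the monic least common multiple of $D_r(\omega)$ and $D_r(\tau_r\omega)$. Put $M_0=D_0$ and $M_k=D_k$.

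For $1\le r<k$, both $M_rW_r(c)$ and $-M_rW_r(-c)$ lie in $\mathcal H$, and they have equal degree. Their sum vanishes at $c=0$. By Lemma 5,
$$
M_r\cdot\bigl(W_r(c)-W_r(-c)\bigr)\in c\,\mathbb R_{\ge0}[a]. \tag{12}
$$

It remains to check that $D$ is large enough to supply the $M_r$. By Lemmas 6(b) and 7, for every member of the orbit of $\omega$, each factor $c+x$ has nonnegative exponent in
$$
D\prod_{p\in\Lambda}\frac{\hat\Delta_p}{\Delta_p}\ \prod_{r=0}^k\frac1{D_r}. \tag{13}
$$
Fix $x$. The reflections can be chosen independently, so some member of the orbit has the same exponent of $c+x$ in $D_r$ as in $M_r$ for every $r$. Hence (13), with each $D_r$ replaced by $M_r$, is still a positive multiple of a product of factors $c+x$.

Combining this with (11) and (12) gives $cD\overline W\in\mathbb R_{\ge0}[a]$. This proves (6), and with it the conjecture.

### 4.5. Sharpness

Now let $m$ be arbitrary. Let $K_{i,j}$ be the continuant defined by $K_{j+2,j}=0$, $K_{j+1,j}=1$ and $K_{i,j}=a_iK_{i+1,j}-tK_{i+2,j}$. The fraction (3) equals $K_{1,m}/K_{0,m}$. Euler's continuant identity and the explicit form of the Lommel polynomials [W, §9.61] give
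$$
\frac{K_{1,m}}{K_{0,m}}=\frac{K_{1,k-1}}{K_{0,k-1}}+\frac{t^kK_{k+1,m}}{K_{0,k-1}K_{0,m}},\qquad
K_{0,m}=\sum_{j=0}^{\lfloor(m+1)/2\rfloor}(-t)^j\binom{m+1-j}ja_j\cdots a_{m-j}.
$$

If $k\ne m/2$, the second formula shows that $K_{0,m}=a_ku+t^{\mu_k}v$, where $u$ and $v$ are polynomials that are nonzero at $a_k=t=0$. The polynomials $K_{0,k-1}$ and $K_{k+1,m}$ are also nonzero there.

Expand $1/K_{0,m}$ as a geometric series in $t^{\mu_k}v/(a_ku)$. The coefficient of $t^{k+r\mu_k}$ in (3) then has a pole of order exactly $r+1$ at $a_k=0$. This order equals $f(m,k+r\mu_k,k)$. ∎

## 5. Proof of Theorem 3

The identities are rational in $\nu$, coefficient by coefficient, so we may assume $\nu\ge0$.

Give each left edge a length $z_e>0$. For a left child $v$, let $x_v$ be the total length of the left edges on the path from the root to $v$. Then $\sum_vx_v=\sum_en_ez_e$, so
$$
\prod_{e\text{ left}}\frac1{\nu+n_e}=\int\exp\Bigl(-\sum_vx_v-\nu\sum_ez_e\Bigr)\,dz.
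$$

Split the integral according to the relative order of the $x_v$. The possible orders are exactly the admissible numberings of the left children. Within one order, let $y_1,\dots,y_L$ be the gaps between consecutive values, starting from $0$. This change of variables is unimodular, and
$$
\sum_vx_v=\sum_i(L+1-i)y_i,\qquad\sum_ez_e=\sum_i\lambda_iy_i. \tag{14}
$$
So that order contributes $\prod_i(L+1-i+\nu\lambda_i)^{-1}$. Multiplying by the corresponding identity for right edges proves the hook formula.

In a complete tree with $n$ internal vertices, $L=R=n$, and $n_e$ is the number of leaves below $e$. So (2) gives
$$b_n(\nu)=n!^2\,(n+1+\nu)\,F_n(\nu). \tag{15}$$
The second identity follows by integrating $-\frac d{dz}\log(z^{-\nu}J_\nu)=J_{\nu+1}/J_\nu$. ∎

## 6. Proof of Theorem 4

(a) Use the notation of Section 3. By (4), a point $(r,s)$ with $R_n=S_n$ lies in $C(B)$ if and only if
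$$
r,s\ge0,\qquad S_k\le R_k\ \ (k<n),\qquad R_k\le S_{k+m}\ \ (k<n-m).
$$
Again by (4), the lattice points of $C(B)$ correspond bijectively to the multisets of intervals of $B$ that form a chain.

Stack these intervals as rows. The number of rows containing both $k$ and $k+1$ is $R_k-S_k$. So the rows form a parallelogram polyomino with $n+1$ columns exactly when $R_k>S_k$ for all $k<n$. Height and area are linear functions of the lattice point, with values $1$ and $|I|$ on the generator $v_I$.

We now use a half-open decomposition, as in [KV]. Choose $\xi$ in the span of $C(B)$ with all row and column sums positive and with $R_k<S_k$ for all $k<n$. Choose it generically, so that it has no zero coordinate in any of the bases $T\in\mathcal T(n,m)$. Let $S(T)$ be the set of intervals at which its coordinate in the basis $T$ is negative.

A lattice point $x$ is a polyomino if and only if $x+\epsilon\xi\in C(B)$ for all small $\epsilon>0$. In that case, $x+\epsilon\xi$ lies in the interior of exactly one $C(T)$. This happens for $T$ precisely when
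$$x=\sum_{I\in T}z_Iv_I,\qquad z_I\in\mathbb Z_{\ge0},\qquad z_I\ge1\text{ for }I\in S(T).$$
Summing over the pairs $(T,z)$ gives the formula for $G_{n,m}$. Positivity follows from the bound in Theorem 1 and the identity $[\nu+h]=[\nu]+q^\nu[h]$.

(b) Take $m\ge n$, so that each $T$ is a complete binary tree. Draw $T$ from the origin, giving the edge above a non-root vertex $I$ the length $z_I$. Left edges run in the $X$-direction and right edges in the $Y$-direction.

Call the polyomino *generic* if the left children have distinct positive $X$-coordinates and the right children have distinct positive $Y$-coordinates. Replacing the coordinates by their ranks then gives a complete NAT $A$.

We always have $z_{\rm root}\ge1$, since the root is the only interval that meets both of its subtrees. Conversely, every $z$ that is positive everywhere occurs. So the fibre of $A$ is parametrised by $z_{\rm root}$ and the $2n$ gaps between consecutive coordinates, and these are arbitrary positive integers. Equation (14) gives the stated generating function.

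Finally, put $y=q^\nu$ with $\nu\ge0$, multiply by $(1-q)^{2n+1}$, and let $q\to1$. The fibre of $A$ contributes $\operatorname{wt}_\nu(A)/\bigl(n!^2(n+1+\nu)\bigr)$. By (15), these contributions sum to $F_n(\nu)$. By (a), the set of all polyominoes also contributes $F_n(\nu)$. So the non-generic polyominoes are negligible. ∎

## References

[ABBS] J.-C. Aval, A. Boussicault, M. Bouvel, M. Silimbani, *Combinatorics of non-ambiguous trees*, Adv. Appl. Math. 56 (2014), 78–108; arXiv:1305.3716.

[ABDHL] J.-C. Aval, A. Boussicault, B. Delcroix-Oger, F. Hivert, P. Laborde-Zubieta, *Non-ambiguous trees: new results and generalisation*, European J. Combin. 95 (2021), 103331.

[BFLR] A. Boussicault, V. Féray, A. Lascoux, V. Reiner, *Linear extension sums as valuations on cones*, J. Algebraic Combin. 35 (2012).

[BV] M. Bousquet-Mélou, X. G. Viennot, *Empilements de segments et q-énumération de polyominos convexes dirigés*, J. Combin. Theory Ser. A 60 (1992), 196–224.

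[DF] M. Delest, J.-M. Fédou, *Enumeration of skew Ferrers diagrams*, Discrete Math. 112 (1993).

[DRS] J. A. De Loera, J. Rambau, F. Santos, *Triangulations*, Springer, 2010.

[GGP] I. M. Gelfand, M. I. Graev, A. Postnikov, *Combinatorics of hypergeometric functions associated with positive roots*, in The Arnold–Gelfand Mathematical Seminars, Birkhäuser, 1997.

[J] E. Y. Jin, *Heaps and two exponential structures*, arXiv:1407.0242.

[K] N. Kishore, *The Rayleigh polynomial*, Proc. Amer. Math. Soc. 15 (1964).

[KS1] J. S. Kim, D. Stanton, *Ratios of Hahn–Exton q-Bessel functions and q-Lommel polynomials*, arXiv:2006.08120.

[KS2] J. S. Kim, D. Stanton, *Three families of q-Lommel polynomials*, Sém. Lothar. Combin. 87B (2023), Art. 8. Numbering follows arXiv:2105.10096.

[KV] M. Köppe, S. Verdoolaege, *Computing parametric rational generating functions with a primal Barvinok algorithm*, Electron. J. Combin. 15 (2008).

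[L] J.-C. Lalanne, *Polyominos parallélogrammes à franges et fonctions de Bessel*, Discrete Math. 115 (1993).

[M] K. Mészáros, *Calculating Greene's function via root polytopes and subdivision algebras*, arXiv:1508.01301.

[P] A. Postnikov, *Permutohedra, associahedra, and beyond*, arXiv:math/0507163.

[W] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Cambridge University Press, 1944.
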